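\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}
\DeclareMathOperator{\br}{br}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbf{S}}

\title{A Short Proof of the Criterion for Robust Phase Transition\\
in Heisenberg Models on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pemantle and Steif found the exact threshold for robust phase transition in the
classical Heisenberg models on a tree of bounded degree. We give a short,
self-contained proof of their theorem which uses no harmonic analysis. A single
reflection identity shows that the magnetization of each density passed up the
tree controls its uniform distance from the constant density. Both halves of
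the theorem then follow by comparing magnetizations with the recursion for a
minimum cut. The argument needs no bound on the degrees, and it also gives the
threshold for the Potts models.
\end{abstract}

\section{The models and the main results}\label{sec:one}

For several processes on an infinite tree, the critical point depends on the
tree only through its branching number. Lyons proved this for the Ising model
\cite{Ly1} and for percolation \cite{Ly2}. Pemantle and Steif \cite{PS} showed
that it fails for Potts models with three or more states. They also showed that
it holds for all Potts and Heisenberg models if the phase transition is
required to be \emph{robust}, that is, to survive any fixed weakening of the
bonds to the boundary. Robustness was studied further in \cite{vE,KS}, and
Janson and Mossel \cite{JM} proved an analogous result for the reconstruction
problem. Our purpose is to give an elementary proof of the Pemantle--Steif
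theorem.

A model consists of a spin space $\Sp$ with its uniform probability measure
$dx$, a distinguished spin $e\in\Sp$, and an energy function $H$.

\begin{eg}
In the $d$--dimensional Heisenberg model, $d\ge1$, the space $\Sp$ is the unit
sphere $S^d\subset\mathbb{R}^{d+1}$, the point $e$ is arbitrary, and
$H(x,y)=-x\cdot y$.
\end{eg}

\begin{eg}
In the $q$--state Potts model, $q\ge2$, we have $\Sp=\{0,\dots,q-1\}$, $e=0$
and $H(x,y)=1-2\cdot\mathbf{1}_{\{x=y\}}$.
\end{eg}

Throughout, $\Gamma$ is an infinite, locally finite tree with root $o$. We
write $|v|$ for the distance from $o$ to $v$, and $v\to w$ when $w$ is a child
of $v$. A \textbf{cutset} is a finite set $C$ of vertices other than $o$, none
an ancestor of another, which meets every infinite self-avoiding path from $o$.
Its inside $C^i$ is the component of $o$ in $\Gamma\setminus C$, which is
finite by K\"onig's lemma. Put $|C|_\lambda=\sum_{v\in C}\lambda^{|v|}$. The
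\textbf{branching number} is
$\br(\Gamma)=\inf\{b>0:\inf_C|C|_{1/b}=0\}\in[1,\infty]$. Thus, for
$\lambda>0$,
\begin{equation}\label{eq:br}
\inf_C|C|_\lambda=0\ \text{ if }\lambda\br(\Gamma)<1,
\qquad
\inf_C|C|_\lambda>0\ \text{ if }\lambda\br(\Gamma)>1 .
\end{equation}

Given a cutset $C$ and $0<J'\le J$, consider the probability measure on
configurations $\eta\in\Sp^{C^i}$ whose density is proportional to
\begin{equation}\label{eq:gibbs}
\exp\Bigl(-J\sum_{v\to w,\ w\in C^i}H(\eta_v,\eta_w)
-J'\sum_{v\to w,\ w\in C}H(\eta_v,e)\Bigr).
\end{equation}
Let $f^{J',J,+}_{C,o}$ be the density of $\eta_o$ under this measure.

\begin{defn}[\cite{PS}]
There is a \textbf{robust phase transition (RPT)} at $J>0$ if
\[
\inf_C\bigl\|f^{J',J,+}_{C,o}-1\bigr\|_\infty>0
\qquad\text{for every }J'\in(0,J],
\]
where $C$ ranges over all cutsets.
\end{defn}

The threshold for the Heisenberg models is expressed through
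\[
\rho^d(J)=\frac{\int_{-1}^1 re^{Jr}(1-r^2)^{d/2-1}\,dr}
{\int_{-1}^1 e^{Jr}(1-r^2)^{d/2-1}\,dr}.
\]

\begin{thm}\label{th:main}
Consider the $d$--dimensional Heisenberg model on $\Gamma$, with $d\ge1$ and
$J>0$.\\
(i) If $\br(\Gamma)\rho^d(J)<1$, there is no RPT at $J$.\\
(ii) If $\br(\Gamma)\rho^d(J)>1$, there is an RPT at $J$.
\end{thm}

\begin{thm}\label{th:potts}
The same statements hold for the $q$--state Potts model, $q\ge2$, with
$\rho^d(J)$ replaced by $\alpha_J=(e^J-e^{-J})/(e^J+(q-1)e^{-J})$.
\end{thm}

For trees of bounded degree these are Theorems 1.6 and 1.13 of \cite{PS} (we
use the numbering of the arXiv version). As there, nothing is asserted in the
case of equality.

The only earlier proof of Theorem~\ref{th:main} known to us is the original
one. It expands the densities in ultraspherical polynomials and works in the
$\ell^1$ norm of the coefficients. It relies on the Funk--Hecke theorem, on the
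nonnegativity of the linearization coefficients of these polynomials, and on an
inequality, with a proof due to Askey, by which the first nonconstant mode of a
monotone function dominates the higher ones. These facts verify the hypotheses
of two abstract theorems, one for each direction. K\"ulske and Schriever
\cite{KS} follow the same route for clock models. The proof below uses none of
these ingredients and tracks just one number at each vertex.

\medskip
\noindent\emph{Remarks:} $(i)$ Several ideas are taken from \cite{PS}: the
recursion for the marginals, their monotonicity, the magnetization (called $L$
there), the linearization of products, and the use of a minimal cutset.
Lemma~\ref{lem:edge}, the expansion in Lemma~\ref{lem:vertex}, and
Lemma~\ref{lem:cut} are counterparts of their Corollary 2.9, Lemma 2.7 and
Lemma 3.3. What we add is a direct proof that the magnetization controls the
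supremum norm, the observation that this one estimate suffices in \emph{both}
directions, and the deletion argument in Lemma~\ref{lem:vertex}, which removes
the degree bound.

\noindent$(ii)$ Pairing a point with its mirror image is a classical device in
the theory of rearrangements; see \cite{BT,EP}. Comparing a scalar recursion
with cutset sums goes back to Lyons' treatment of the Ising model \cite{Ly1};
see also \cite{PP}.

\medskip
Section~\ref{sec:prelims} sets up the recursion and proves two estimates, one
for an edge and one for a vertex. Theorem~\ref{th:main} is proved in
Section~\ref{sec:proof} and Theorem~\ref{th:potts} in Section~\ref{sec:potts}.

\section{Basic estimates}\label{sec:prelims}

In this section and the next we consider the Heisenberg model with $d$ and $J$
fixed, and write $\rho=\rho^d(J)$.

\subsection{The recursion and the magnetization}

By a density we mean a positive continuous function on $\Sp$ with integral $1$.
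Let $t(x)=x\cdot e$, so that $\int t=0$ and $|t|\le1$. The
\textbf{magnetization} of a density $f$ is $m(f)=\int tf$. Since
$m(f)=\int t(f-1)$, we have $m(f)\le\|f-1\|_\infty$. Define
\[
Z_J=\int e^{Jt(x)}\,dx,\qquad k_J(r)=\frac{e^{Jr}}{Z_J},\qquad
Kf(x)=\int k_J(x\cdot y)f(y)\,dy .
\]
By rotation invariance, $K$ maps densities to densities.

Given $C$ and $J'\in(0,J]$, define densities $f_v$ and $g_v$, working from $C$
towards the root, by
\begin{equation}\label{eq:rec}
g_v=k_{J'}\circ t\quad(v\in C),\qquad\quad
f_v=\frac{\prod_{v\to w}g_w}{\int\prod_{v\to w}g_w},\quad
g_v=Kf_v\quad(v\in C^i).
\end{equation}
An empty product equals $1$. Integrate out the spins in \eqref{eq:gibbs} in the
same order. By induction, the branch through a child $w$ of $v$ contributes a
constant multiple of $g_w(\eta_v)$. Hence $f_o=f^{J',J,+}_{C,o}$.

The law of $t$ under $dx$ is proportional to $(1-r^2)^{d/2-1}\,dr$, so
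$m(k_{J'}\circ t)=\rho^d(J')$. This is at most $1$ and tends to $0$ as
$J'\to0$. The vector $\int x\,k_J(x\cdot y)\,dx$ is fixed by every reflection
that fixes $y$, so it is a multiple of $y$. Its inner product with $y$ is
$\rho$, so it equals $\rho y$. Taking the inner product with $e$ and
integrating against $f(y)\,dy$ gives
\begin{equation}\label{eq:eigen}
m(Kf)=\rho\,m(f).
\end{equation}

\subsection{Crossing an edge}

Put $A=2(d+1)e^J$.

\begin{defn}
A function $g$ on $\Sp$ is \textbf{increasing} if $g(x)\ge g(y)$ whenever
$t(x)\ge t(y)$. A density $g$ is \textbf{tame} if it is increasing and
$\|g-1\|_\infty\le A\,m(g)$.
\end{defn}

\begin{lem}\label{lem:edge}
For every cutset $C$ and every $J'\in(0,J]$, all the densities $g_v$ in
\eqref{eq:rec} are tame.
\end{lem}

\begin{proof}
An increasing density has $g(-e)\le1\le g(e)$, so it is tame as soon as
$g(e)-g(-e)\le A\,m(g)$. Since $t$ is symmetrically distributed and
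$\int t^2=1/(d+1)$,
\begin{equation}\label{eq:pos}
\rho^d(J')=\frac1{Z_{J'}}\int t\sinh(J't)\ge\frac{J'}{(d+1)Z_{J'}}>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:lip}
0\le\frac{d}{dr}k_{J'}(r)\le\frac{J'e^{J}}{Z_{J'}}\le\frac A2\,\rho^d(J')
\qquad(-1\le r\le1).
\end{equation}
Thus $k_{J'}\circ t$ is tame. Products of positive increasing functions are
increasing, so by induction it remains to show that $Kf$ is tame for every
increasing density $f$.

Take $x\ne x'$ with $t(x)\ge t(x')$. Let $u=(x-x')/|x-x'|$, and let
$Ry=y-2(u\cdot y)u$ be the reflection which exchanges $x$ and $x'$. The
substitution $y\mapsto Ry$ preserves $dy$ and exchanges $x\cdot y$ with
$x'\cdot y$. Therefore
\begin{equation}\label{eq:reflect}
Kf(x)-Kf(x')=\frac12\int\bigl[k_J(x\cdot y)-k_J(x'\cdot y)\bigr]
\bigl[f(y)-f(Ry)\bigr]\,dy .
\end{equation}
Now $t(y)-t(Ry)=2(u\cdot y)(u\cdot e)$ and $u\cdot e\ge0$. So both brackets are
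nonnegative when $u\cdot y\ge0$, and both are nonpositive when $u\cdot y\le0$.
This shows that $Kf$ is increasing.

Next take $x=e$ and $x'=-e$, so that $u\cdot y=t(y)=-t(Ry)$. Both brackets now
have the sign of $t(y)$, and by \eqref{eq:lip} with $J'=J$ the first has
absolute value at most $A\rho|t(y)|$. Using \eqref{eq:eigen}, we obtain
\[
Kf(e)-Kf(-e)\le\frac{A\rho}2\int t(y)\bigl[f(y)-f(Ry)\bigr]\,dy
=A\rho\,m(f)=A\,m(Kf).\qedhere
\]
\end{proof}

\subsection{Multiplying at a vertex}

Small magnetizations of tame densities nearly add under multiplication, however
many factors there are.

\begin{lem}\label{lem:vertex}
For every $\theta>1$ there is $\eps>0$, depending only on $\theta$ and $A$,
with the following property. Let $g_1,\dots,g_n$ be tame densities, $n\ge0$,
and put $f=\prod g_i/\int\prod g_i$ and $s=\sum m(g_i)$. Then\\
(a) if $s\le\eps$, we have $m(f)\le\theta s$ and $\|f-1\|_\infty\le3As$;\\
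(b) in all cases, $m(f)\ge\theta^{-1}\min\{s,\eps\}$.
\end{lem}

\begin{proof}
Suppose first that $As\le1/2$. Since $\sum\|g_i-1\|_\infty\le As$, expanding
the product gives
\[
\prod g_i=1+\sum(g_i-1)+Q,\qquad
\|Q\|_\infty\le\sum_{j\ge2}\frac{(As)^j}{j!}\le(As)^2 .
\]
Consequently
\[
\|f-1\|_\infty\le\frac{As+2(As)^2}{1-(As)^2}\le3As,\qquad
m(f)=\frac{s+\int tQ}{1+\int Q}=s+O(s^2),
\]
where the implied constant depends only on $A$. Choose $\eps\le1/(4A)$ so small
that $s/\theta\le m(f)\le\theta s$ whenever $s\le2\eps$. This proves (a), and
it proves (b) when $s\le2\eps$.

For the remaining case we use Chebyshev's association inequality: if $p$ is a
density and $g$ is positive and increasing, then
\[
\int tgp-\int tp\int gp
=\frac12\iint\bigl[t(x)-t(y)\bigr]\bigl[g(x)-g(y)\bigr]p(x)p(y)\,dx\,dy\ge0 .
\]
In other words $m(gp/\int gp)\ge m(p)$, so deleting factors from the product
cannot increase $m(f)$. Let $s>2\eps$. If some $m(g_i)\ge\eps$, delete all the
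other factors to get $m(f)\ge\eps$. Otherwise delete factors one at a time
until the sum of the remaining magnetizations is at most $2\eps$. That sum
still exceeds $\eps$, so the case already proved gives $m(f)\ge\eps/\theta$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We shall compare the magnetizations with the usual recursion for a minimum cut.
Given $\lambda>0$ and a cutset $C$, define
\begin{equation}\label{eq:W}
W_v=1\quad(v\in C),\qquad\quad
W_v=\min\Bigl\{1,\ \lambda\sum_{v\to w}W_w\Bigr\}\quad(v\in C^i).
\end{equation}

\begin{lem}\label{lem:cut}
We have $W_o\le|C|_\lambda$. If $W_o<1$, there is a cutset
$D\subseteq C^i\cup C$ with $D^i\subseteq C^i$ such that $W_v=1$ on $D$ and
$W_v=\lambda\sum_{v\to w}W_w$ on $D^i$. In particular $W_o=|D|_\lambda$.
\end{lem}

\begin{proof}
Iterating $W_v\le\lambda\sum_{v\to w}W_w$ gives the first claim. If $W_o<1$,
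follow each path from $o$ until it first reaches a vertex with $W_v=1$, and let
$D$ be the set of vertices so reached. An infinite path is stopped at $C$ at
the latest, so $D$ is a cutset, and $D^i\subseteq C^i$. On $D^i$ we have
$W_v<1$, so the minimum in \eqref{eq:W} equals its second entry. Iterating this
equality gives $W_o=|D|_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In the recursion \eqref{eq:rec}, write $a_v=m(g_v)$ and
$s_v=\sum_{v\to w}a_w$. Then $a_v=\rho^d(J')$ on the cutset, and
$a_v=\rho\,m(f_v)$ inside it by \eqref{eq:eigen}. By Lemma~\ref{lem:edge}, we
may apply Lemma~\ref{lem:vertex} to each $f_v$, with $s=s_v$.

\smallskip
(i) Choose $\theta>1$ so that $\lambda=\theta\rho$ satisfies
$\lambda\br(\Gamma)<1$, and take $\eps$ from Lemma~\ref{lem:vertex}. Fix
$J'\in(0,J]$ with $\rho^d(J')\le\lambda\eps$. Let $C$ be a cutset with
$|C|_\lambda<1$, take $W$ and $D$ from Lemma~\ref{lem:cut}, and run the
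recursion \eqref{eq:rec} from the cutset $D$. We claim that
\[
a_v\le\lambda\eps W_v\qquad(v\in D^i\cup D).
\]
This holds on $D$. If it holds at the children of $v\in D^i$, then
\[
s_v\le\lambda\eps\sum_{v\to w}W_w=\eps W_v\le\eps,
\]
and Lemma~\ref{lem:vertex}(a) gives $a_v\le\rho\theta s_v\le\lambda\eps W_v$.
This proves the claim, and also shows that $s_o\le\eps W_o$. By
Lemma~\ref{lem:vertex}(a) again,
\[
\bigl\|f^{J',J,+}_{D,o}-1\bigr\|_\infty\le3A\eps W_o\le3A\eps|C|_\lambda .
\]
By \eqref{eq:br} the right side can be made arbitrarily small with $J'$ fixed,
so there is no RPT.

\smallskip
(ii) Choose $\theta>1$ so that $\lambda=\rho/\theta$ satisfies
$\lambda\br(\Gamma)>1$, and take $\eps$ from Lemma~\ref{lem:vertex}. Given
$J'\in(0,J]$, put $\delta=\min\{\rho^d(J'),\lambda\eps\}$, which is positive by
\eqref{eq:pos}. Run \eqref{eq:rec} and \eqref{eq:W} from an arbitrary cutset
$C$. We claim that
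\[
a_v\ge\delta W_v\qquad(v\in C^i\cup C).
\]
This holds on $C$. If it holds at the children of $v\in C^i$, then by
Lemma~\ref{lem:vertex}(b),
\[
a_v\ge\lambda\min\{s_v,\eps\}
\ge\min\Bigl\{\delta\lambda\sum_{v\to w}W_w,\ \delta\Bigr\}=\delta W_v .
\]
This proves the claim. Together with Lemma~\ref{lem:cut}, it gives
\[
\bigl\|f^{J',J,+}_{C,o}-1\bigr\|_\infty\ge m(f_o)\ge a_o\ge\delta W_o
\ge\delta\min\Bigl\{1,\ \inf_D|D|_\lambda\Bigr\},
\]
where the infimum is over all cutsets. The right side does not depend on $C$
and is positive by \eqref{eq:br}, so there is an RPT.
\end{proof}

\section{Proof of Theorem~\ref{th:potts}}\label{sec:potts}

For the Potts model put $t(0)=1$ and $t(x)=-1/(q-1)$ for $x\ne0$. Then
$\int t=0$ and $|t|\le1$, which is all that Lemma~\ref{lem:vertex} requires of
$t$. The normalized edge weight is
$1-\alpha_J+q\alpha_J\mathbf{1}_{\{x=y\}}$. Hence the recursion \eqref{eq:rec}
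holds with
\[
Kf=1+\alpha_J(f-1),\qquad g_v=1+(q-1)\alpha_{J'}\,t\quad(v\in C).
\]
In particular, $K$ preserves increasing densities and \eqref{eq:eigen} holds
with $\rho=\alpha_J$.

Since $t$ takes only two values and $\int t^2=1/(q-1)$, every increasing
density has the form $g=1+(q-1)m(g)\,t$ with $m(g)\ge0$. So
Lemma~\ref{lem:edge} holds with $A=q-1$. Finally, the magnetization on the
cutset is $\alpha_{J'}$, which is positive and tends to $0$ as $J'\to0$. The
argument of Section~\ref{sec:proof} therefore applies with $\alpha_{J'}$ in
place of $\rho^d(J')$. \qed

\end{document}
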